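\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\case}[2]{\par\medskip\noindent\textbf{Case #1.} \emph{#2}\par\smallskip\noindent\ignorespaces}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\depth}{depth}

\title{\textbf{Replication in Gallai's critical graphs:\\a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Kaiser, Stehl\'{\i}k and \v{S}krekovski refuted a conjecture of
  Francisco, H\`a and Van Tuyl by showing that, in an infinite family
  of $4$-critical graphs due to Gallai, no replication of a set of
  vertices yields a $5$-critical graph.

  We give a short, self-contained proof of their theorem. Most of the
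  required colourings come from a single sum modulo $4$, and the only
  obstruction is an odd path of replicated vertices whose ends have a
  common neighbour.
\end{abstract}


\section{Introduction}
\label{sec:intro}

The associated primes of the powers of a cover ideal are governed by
colourings of the underlying graph. This link gave rise to a conjecture
on colour-critical graphs, which is now known to be false. The purpose
of this note is to simplify its disproof.

All graphs are finite and simple, and the \emph{length} of a path is
its number of edges. We call a graph \emph{$k$-critical} if it has
chromatic number $k$ and the deletion of any one vertex makes it
$(k-1)$-colourable.

Given a graph $G$ and a set $W\subseteq V(G)$, the graph $G^W$ obtained
by \emph{replicating} $W$ is defined as follows. Each $w\in W$ is
replaced by two adjacent vertices, $w$ and its \emph{clone}, and each
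edge $xy$ of $G$ is replaced by all the edges between the copies of $x$
and the copies of $y$. Thus, a colouring of $G^W$ amounts to giving two
colours to each vertex of $W$ and one colour to each other vertex of
$G$, so that adjacent vertices share no colour.

The conjecture is due to Francisco, H\`a and Van
Tuyl~\cite{FHT-conjecture}:
\begin{conjecture}\label{conj:main}
  Every $k$-critical graph $G$ has a set of vertices $W$ for which
  $G^W$ is $(k+1)$-critical.
\end{conjecture}
Kaiser, Stehl\'{\i}k and \v{S}krekovski~\cite{KSS} showed that it fails
for a family of graphs found by Gallai~\cite{Gal}. They encode
colourings as walks in an auxiliary graph on twelve vertices, and use
an order on sign sequences to reduce the problem to ten tabulated
walks. H\`a and Sun~\cite{HS} later proved an algebraic counterpart of
this result by an analysis with eighteen cases.

In Section~\ref{sec:counterexample}, we prove the theorem of~\cite{KSS}
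without the auxiliary graph, the order or the list of walks. The main
new idea is to take the colours from $\ZZ_4$ and use only pairs of
consecutive colours, which turns the colouring problem into a question
about one sum. In Section~\ref{sec:algebra}, which is not needed for
the proof, we deduce the result of~\cite{HS}.


\section{The counterexample}
\label{sec:counterexample}

Let $n\geq 4$. Gallai's graph $H_n$ has $3n$ vertices $v_{i,j}$, where
$0\leq i\leq n-1$ and $j\in\ZZ_3$. We let the first index range over
all the integers by setting
\begin{equation*}
  v_{i+n,j}=v_{i,-j}.
\end{equation*}
The edges of $H_n$ are then the pairs $v_{i,j}v_{i,j+1}$ and
$v_{i,j}v_{i+1,j}$, for all $i$ and $j$. The three vertices with first
index $i$ form a triangle, the \emph{column} $C_i$; note that
$C_{i+n}=C_i$. This description is unchanged if a constant is added to
all the first indices. We refer to such a renumbering as a
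\emph{shift}.

The graph $H_n$ is $4$-critical~\cite{Gal}, so the following theorem
disproves Conjecture~\ref{conj:main}.
\begin{theorem}[Kaiser, Stehl\'{\i}k and \v{S}krekovski~\cite{KSS}]
  \label{t:main}
  If $n\geq 4$, then there is no set $W\subseteq V(H_n)$ for which
  $H_n^W$ is $5$-critical.
\end{theorem}

A \emph{blocking path} for $W$ is a path of odd length in $H_n$ whose
vertices all lie in $W$ and whose ends have a common neighbour in
$H_n$. For example, two vertices of $W$ in the same column form a
blocking path. We show that if there is such a path, then $H_n^W$ is
not $5$-critical (Lemma~\ref{l:five}), and if there is none, then
$H_n^W$ is $4$-colourable (Proposition~\ref{p:four}).

This division of the proof comes from~\cite{KSS}, with blocking paths
replacing the three obstructions listed there. The alternation argument
in Lemma~\ref{l:five}, the reduction to one replicated vertex per
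column, and the signs defined below are also taken from~\cite{KSS}. Our
labels and moves are the patterns and compatibilities of that paper in
a different notation.

\begin{lemma}\label{l:five}
  If $W$ has a blocking path, then $H_n^W$ is neither $4$-colourable
  nor $5$-critical.
\end{lemma}
\begin{proof}
  Either $W$ has two vertices in one column or $|W|\leq n$, so there is
  a blocking path $P$ with at most $n$ vertices. Let $u$ be a common
  neighbour of its ends. In a $4$-colouring, consecutive vertices of
  $P$ receive complementary pairs of colours. Since the length of $P$
  is odd, so do its ends, and no colour is left for $u$. This argument
  involves at most $n+1<3n$ vertices of $H_n$, so it still applies
  after a suitable vertex is deleted.
\end{proof}

\begin{lemma}\label{l:extend}
  A set $W$ with no blocking path is contained in a set that meets
  every column exactly once and has no blocking path.
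\end{lemma}
\begin{proof}
  The set $W$ meets every column at most once. If it misses $C_i$, then
  at most two vertices of $C_i$ have a neighbour in $W$. Add to $W$ a
  vertex of $C_i$ with no such neighbour, and repeat. No new edge
  appears inside $W$, and hence no blocking path.
\end{proof}

Suppose now that $W$ meets each column $C_i$ in a single vertex
$u_i=v_{i,w_i}$. The \emph{sign} $s_i\in\{-1,0,1\}$ is defined by
$s_i\equiv w_{i+1}-w_i\pmod 3$. Thus, $s_i=0$ precisely when $u_i$ and
$u_{i+1}$ are adjacent. For every integer $i$, we have
\begin{equation*}
  u_{i+n}=u_i,\qquad w_{i+n}=-w_i,\qquad s_{i+n}=-s_i.
\end{equation*}

Our colours are the elements of $\ZZ_4$. A \emph{label} is an ordered
pair $ab$ of distinct colours. To give $C_i$ the label $ab$ is to colour
$v_{i,w_i-1}$ with $a$, $v_{i,w_i+1}$ with $b$, and $u_i$ with the other
two colours. We allow the following \emph{moves} between labels, where
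$a,b,c,d$ are the four colours in any order:
\begin{center}
  \begin{tabular}{ll}
    for the sign $0$: & $ab\to cd$,\\
    for the sign $1$: & $ab\to ab$ \ and \ $ab\to bc$,\\
    for the sign $-1$: & $ab\to ab$ \ and \ $ab\to ca$.
  \end{tabular}
\end{center}

\begin{lemma}\label{l:moves}
  If the label $01$ can be turned into $10$ by $n$ successive moves
  with signs $s_0,\dots,s_{n-1}$, then $H_n^W$ is $4$-colourable.
\end{lemma}
\begin{proof}
  Give the successive labels to $C_0,\dots,C_n$. The labels $01$ on
  $C_0$ and $10$ on $C_n$ describe the same colouring of this column,
  because $v_{n,w_n\pm1}=v_{0,w_0\mp1}$. The colours on $C_i$, and on
  $C_{i+1}$ after each of the five moves, are as follows:
  \begin{equation*}
    \begin{array}{c|c||c|cc|cc}
      & C_i & s_i=0 & \multicolumn{2}{c|}{s_i=1}
      & \multicolumn{2}{c}{s_i=-1}\\
      \text{label} & ab & cd & ab & bc & ab & ca\\\hline
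      j=w_i+1 & b & d & \{c,d\} & \{a,d\} & a & c\\
      j=w_i & \{c,d\} & \{a,b\} & a & b & b & a\\
      j=w_i-1 & a & c & b & c & \{c,d\} & \{b,d\}
    \end{array}
  \end{equation*}
  In no case do $v_{i,j}$ and $v_{i+1,j}$ share a colour.
\end{proof}

\begin{proposition}\label{p:four}
  If $n\geq4$ and $W\subseteq V(H_n)$ has no blocking path, then
  $H_n^W$ is $4$-colourable.
\end{proposition}
\begin{proof}
  Enlarging $W$ only adds vertices to $H_n^W$, so by
  Lemma~\ref{l:extend} we may assume that $W$ meets every column exactly
  once. Let $z$ be the number of zeros among any $n$ consecutive signs.
  Call an index $k$ \emph{useful} if $s_k=0$ and two of
  $s_{k+1},\dots,s_{k+n-1}$ are equal and nonzero. In the first two
  cases below we find the moves required by Lemma~\ref{l:moves}, and we
  show that the third case cannot occur.

  \case{1}{$z=0$.}
  Since $s_{i+n}=-s_i$, some sign $-1$ is followed by a sign $1$. After
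  a shift, $s_{-1}=-1$ and $s_0=1$, so $s_0=s_{n-1}=1$. Let the first
  move be $01\to12$ and the last one $31\to10$. If one of the
  $n-2\geq2$ signs in between is $-1$, use it for the move $12\to31$.
  Otherwise, use two of them for $12\to23\to31$. At all the remaining
  signs, keep the label unchanged.

  \case{2}{$z$ is even and positive, or there is a useful index.}
  Shift so that $s_{-1}=0$ and, if $z$ is odd, so that the index $-1$ is
  useful. Then $s_{n-1}=0$. Consider labels of the form $(x,x+1)$, where
  $x\in\ZZ_4$. The moves allow us to add $2$ to $x$ at a zero sign, and
  to add either $0$ or $s_i$ at a nonzero sign $s_i$.

  Start with $x=0$ and proceed through $s_0,\dots,s_{n-2}$. The zero
  signs contribute $2(z-1)$ in total. If $z$ is even, this is $2$ modulo
  $4$, and we add $0$ at every nonzero sign. If $z$ is odd, it is $0$
  modulo $4$; we then add $s_i$ at two equal nonzero signs, and $0$ at
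  the other nonzero signs. Either way we arrive at $x=2$, that is, at
  the label $23$. As $s_{n-1}=0$, we can finish with $23\to10$.

  \case{3}{$z$ is odd and there is no useful index.}
  We claim that after a suitable shift,
  \begin{equation*}
    s_2=\dots=s_{n-1}=0\qquad\text{and}\qquad s_1\in\{0,-s_0\}.
  \end{equation*}
  This is clear if all the signs are zero. Otherwise, shift so that
  $s_{-1}=0\neq s_0$; then also $s_{n-1}=0$. Since $-1$ is not useful,
  at most one of $s_1,\dots,s_{n-2}$ is nonzero, and such a sign $s_j$
  equals $-s_0=s_n$. If $j\geq2$, then $s_1=0$ and the index $1$ is
  useful. Hence $j=1$ if it exists, which proves the claim.

  The vertex $u=v_{1,w_0}$ is adjacent to $u_0=u_n$. If $s_1=-s_0$, then
  $z$ is $n$ or $n-2$, so the path $u_2u_3\dots u_n$ has odd length
  $n-2$. Moreover, $u$ is adjacent to $u_2$ because $w_2=w_0$. If
  instead $s_1=0\neq s_0$, then the path $u_1u_2\dots u_n$ has odd
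  length $n-1=z$, and $u$ is adjacent to $u_1$ because $w_1\neq w_0$. In
  both situations we have a blocking path, contrary to the hypothesis.
\end{proof}

Together, Lemma~\ref{l:five} and Proposition~\ref{p:four} prove
Theorem~\ref{t:main}.


\section{Consequences for monomial ideals}
\label{sec:algebra}

Let $R$ be the polynomial ring over a field with one variable $x_v$ for
each vertex $v$ of $H_n$, and let $M$ be the ideal generated by the
variables. The \emph{cover ideal} $J$ of $H_n$ is generated by the
monomials $\prod_{v\in T}x_v$, where $T$ ranges over the vertex covers
of $H_n$. We write $\Ass(R/I)$ for the set of associated primes of an
ideal $I$. It is standard (see~\cite{HH}) that for a proper monomial
ideal $I$, we have $M\in\Ass(R/I)$ if and only if some monomial
$m\notin I$ satisfies $x_vm\in I$ for all $v$.

The next theorem was obtained by computer for $n=4$ in~\cite{KSS}, and
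proved for all $n$ in~\cite{HS}. We derive it from Theorem~\ref{t:main}
by the translation between monomials and colourings due to Francisco,
H\`a and Van Tuyl~\cite{FHT-colorings}.

\begin{theorem}[H\`a and Sun~\cite{HS}]\label{t:algebra}
  For every $n\geq4$, the ideal $M$ belongs to $\Ass(R/J^3)$ but not to
  $\Ass(R/J^4)$.
\end{theorem}
\begin{proof}
  A monomial $m=\prod_v x_v^{a_v}$ lies in $J^t$ if and only if there
  are $t$ vertex covers such that each $v$ is in at most $a_v$ of them.
  Passing to complements, this says that each $v$ can be given
  $d_v=\max(t-a_v,0)$ out of $t$ colours, with adjacent vertices sharing
  no colour. Multiplying $m$ by $x_v$ lowers $d_v$ by one, unless it is
  already zero.

  For $t=3$, take $d_v=1$ for all $v$. Since $H_n$ is $4$-critical, the
  corresponding monomial shows that $M\in\Ass(R/J^3)$.

  For $t=4$, suppose that $m\notin J^4$ and $x_vm\in J^4$ for all $v$.
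  Then every $d_v$ is positive. The values $d_v$ sum to at most $4$ on
  each column, as we see by lowering a value in another column. Hence
  each $d_v$ is $1$ or $2$. For $W=\{v:d_v=2\}$, the graph $H_n^W$ is
  not $4$-colourable, but becomes so when any vertex is deleted. It is
  therefore $5$-critical, contradicting Theorem~\ref{t:main}.
\end{proof}

In particular, the sets $\Ass(R/J^t)$ do not form an ascending chain,
and $\depth(R/J^3)=0<\depth(R/J^4)$.


\end{document}
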